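# SU(3) instanton homology of spatial webs: Tait colorings and knotted Kempe cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kronheimer and Mrowka proved that the dimension of the SU(3) instanton homology $L^\sharp$ of a planar web equals its number of Tait colorings. We prove that this number is a lower bound for every web in $S^3$, and that the bound is strict whenever a Kempe cycle is knotted. For webs whose 2-factors are split unions of knots, a class containing all planar webs, there is no other obstruction to equality. In particular, $L^\sharp$ detects the unknot. We also answer negatively their question whether the main summand of $L^\sharp$ is isomorphic to SU(2) singular instanton homology.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$. A *web* is an embedded trivalent graph, possibly with vertexless loops. A *1-set* $s$ is a set of edges meeting each vertex exactly once. The remaining edges form a link $C_s$ with $n(s)$ components. Call $s$ *even* if each component of $C_s$ contains an even number of vertices. The number of Tait colorings is
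$$\operatorname{Tait}(K)=\sum_{s\text{ even}}2^{n(s)}.$$
A *Kempe cycle* is a component of $C_s$ for an even $s$. Equivalently, it is a cycle using at most two colors in some Tait coloring.

**Known results.** The main theorem of [KM] is that $\dim L^\sharp(K)=\operatorname{Tait}(K)$ for planar $K$. For general webs, [KM] computes the Euler characteristic. This is a signed count of colorings, and it vanishes already for $K_{3,3}$. That paper also treats several non-planar examples, including the Hopf link, the trefoil and Brunnian theta graphs. For the SO(3) theory, the inequality $\dim J^\sharp\ge\operatorname{Tait}$ for planar webs is proved in [KM4]. I know of no later extension of the planar theorem, and of no detection theorem for $L^\sharp$.

**New results.** For a knot $J$, let $\rho(J)$ be the dimension of the U(3) sutured knot homology $KHI^3(J)$ of Daemi and Xie [DX].

**Theorem A.** *Let $K\subset S^3$ be any web.*

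1. *With $J$ running over the components of $C_s$,*
$$\dim L^\sharp(K)\ \ge\ \sum_{s\text{ even}}2^{n(s)}\max_{J}\Big\{1,\tfrac12\sqrt{\rho(J)}\Big\}\ \ge\ \operatorname{Tait}(K).$$
2. *If $\dim L^\sharp(K)=\operatorname{Tait}(K)$, then every Kempe cycle of $K$ is unknotted.*
3. *Suppose every $C_s$ is a split union of knots. Then*
$$\dim L^\sharp(K)=\sum_{s\text{ even}}\ \prod_{J\subset C_s}\big(\dim L^\sharp(J)-1\big),$$
*and $\dim L^\sharp(K)=\operatorname{Tait}(K)$ if and only if every Kempe cycle is unknotted.*

Part 3 contains the theorem of [KM]. It also gives equality whenever each cycle of $K$ bounds a disk with interior disjoint from $K$. It decides equality for every knot, and for every embedding of the theta graph, $K_4$ or $K_{3,3}$.

**Corollary B.** *A knot $J\subset S^3$ has $\dim L^\sharp(J)=3$ if and only if it is the unknot.*

Some hypothesis is needed in part 3, since the linked handcuffs have no Tait coloring but have $\dim L^\sharp=4$ [KM, §10.1]. I do not classify the cases of equality among all webs.

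For a link $C$, let $V(C)\subset L^\sharp(C)$ be the summand on which all edge operators are invertible. Kronheimer and Mrowka ask whether $V(C)$ is isomorphic to the SU(2) homology $I^\sharp(C;\mathbb F)$ [KM, §11.1]. It is not.

**Theorem C.** *There are knots $K_n$ with $\dim V(K_n)\ge 4^n-2$ and $\dim I^\sharp(K_n;\mathbb F)\le 16n\,3^n+6$.*

**Method.** The bare inequality $\dim L^\sharp\ge\operatorname{Tait}$ follows quickly from the tools of [KM]. The work lies in strictness. We lift $V$ to characteristic zero in two ways, using local coefficients, and show that strands carrying different lifts can pass through each other. Two parallel strands with different lifts compute $KHI^3$, which detects the unknot by Daemi, Iida and Scaduto [DIS]. Separating components by deformation is an idea from Gornik [Go] and Batson–Seed [BS]. The use of finger moves goes back to Kronheimer [Kr].

## 2. Background

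### 2.1 Floer homology and excision

Put $\omega=e^{2\pi i/3}$. Call a conjugate of $\operatorname{diag}(1,-1,-1)$ in SU(3) a *half-turn*. Half-turns are parametrized by their fixed lines in $\mathbb{CP}^2$. A product of two half-turns has spectrum $\{1,e^{i\phi},e^{-i\phi}\}$.

A *marked pair* $\mathbf Y$ is a web $K$ in a closed connected oriented 3-manifold $Y$, together with a 1-cycle $w$ and a torus $T$ in $Y\setminus K$ with $w\cdot T=1$. Consider rank 3 orbifold connections with fixed determinant dual to $w$ and half-turn holonomy around $K$. Divide by the determinant-one gauge group, and by the order three symmetry given by the class dual to $T$ in $H^1(Y;\mathbb Z/3)$. Flat connections are irreducible on $T$, so there is a relatively $\mathbb Z/2$-graded Floer homology $H(\mathbf Y)$ over $\mathbb F$ [KM1, KM].

Let $\Sigma$ be a torus with simple closed curves $\beta,\tau$ meeting once. Mark $T^3=S^1\times\Sigma$ by $T=S^1\times\beta$ and $w=\{pt\}\times\tau$. Then
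$$L^\sharp(Y,K)=H\big((Y,K)\#T^3\big).$$
(In [KM] a different summand is used, and excision identifies the two; see their §11.3.) The critical set here is the space of homomorphisms $\pi_1(Y\setminus K)\to SU(3)$ taking meridians to half-turns, not divided by conjugation.

We use the following standard facts.

* Moduli spaces of action $\kappa\ge0$ have dimension $12\kappa+\text{const}$. A bubble carries action at least $1/2$.
* If the critical set is Morse–Bott, the generators can be taken to be the critical points of a Morse function on it. Maps then decompose by action, and their zero-action parts are the Morse-theoretic ones.
* At an irreducible flat connection on a cobordism $X$ with Morse–Bott ends, the deformation space is $H^1(X;\mathrm{ad})$. The connection is regular if $H^2(X,\partial X;\mathrm{ad})\to H^2(X;\mathrm{ad})$ is zero.

We also use Floer's **excision** theorem ([KM, §3.5], [DX], [KM2, §5]). If $\mathbf Y$ is obtained by cutting $\mathbf Y_1$ and $\mathbf Y_2$ along their tori and gluing cyclically, then $H(\mathbf Y)\cong H(\mathbf Y_1)\otimes H(\mathbf Y_2)$. This is natural for edge operators and for cobordisms supported away from the tori. It has two consequences.

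* **Künneth formula.** $H(\mathbf Y\#(Y',K'))\cong H(\mathbf Y)\otimes L^\sharp(Y',K')$.
* **Locality.** Suppose a cobordism contains a piece $P$ with connected boundary, disjoint from the markings. Then its map depends on $P$ only through the class $[P]\in L^\sharp(\partial P)$, and does so linearly.

### 2.2 Results from [KM]

**(K1)** [KM, §7] The commuting edge operators satisfy $u_e^3=u_e$, and
$$L^\sharp(Y,K)=\bigoplus_{\text{1-sets }s}V(K;s).$$
On $V(K;s)$ the operator $u_e$ is zero for $e\in s$ and invertible otherwise. Up to isomorphism, $V(K;s)$ depends only on $C_s$ and the class of $s$ in $H_1(Y,C_s;\mathbb F)$. For a link in any marked pair, $V$ denotes the summand on which all edge operators are invertible.

**(K2)** [KM, §§4, 5, 8–10] For the unknot, $L^\sharp(U)=\mathbb F[u]/(u^3+u)$. It is generated by the disk and lies in one parity. For the Hopf link, $L^\sharp$ has dimension 9 and lies in one parity. We also need three evaluations.

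* A sphere with $l$ dots evaluates to 1 exactly when $l\ge2$ is even.
* A theta foam with $(l_1,l_2,0)$ dots, $l_i\le2$, evaluates to 1 exactly when $\{l_1,l_2\}=\{1,2\}$.
* The annulus bounding the two-component unlink has class $1+u^2+uu'+u'^2$.

**(K3)** [KM, §§6, 8] Consider four webs that agree outside a ball. Inside it, $\mathsf N$ is two parallel arcs, and $\mathsf X_\pm$ are the two crossings. The web $\mathsf I$ is obtained by zipping the arcs of $\mathsf N$ together along a new edge, the *rung*. There are exact triangles
$$\mathsf N\xrightarrow{\,t\,}\mathsf I\to\mathsf X_+\to\mathsf N,\qquad \mathsf X_-\to\mathsf I\xrightarrow{\,\bar t\,}\mathsf N\to\mathsf X_-.$$
Here $t$ and $\bar t$ are the zip and unzip foams. They are even for the diagram gradings, and each triangle has odd total degree.

The proof of (K3) takes place inside the ball and does not depend on how reducibles are excluded (see [KM, §11.2]). It therefore applies to any marked pair. We use it only when $\mathsf N$ is a link. The triangles then restrict to $V$, where $V(\mathsf I)$ is the summand on which all edges except the rung act invertibly.

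### 2.3 Lifting to characteristic zero

Let $\mathcal O=\mathbb Z_2[i]$, where $\mathbb Z_2$ is the ring of 2-adic integers. This is a complete discrete valuation ring with residue field $\mathbb F$. Let $k$ be its fraction field.

For oriented links and oriented surface cobordisms, our PU(3) orbifold bundles are those of [KM1] with holonomy parameter $(\frac13,-\frac16,-\frac16)$; see [KM, §11.3]. So [KM1, §3] provides orientations and local coefficients.

Along the singular set, let $\ell\subset E$ be the fixed line and put $\mathcal L=\ell^{3}\otimes(\det E)^{-1}$. Label the $j$-th link component by $z_j\in\{\pm1,\pm i\}$. Let $\Gamma$ be the local system whose monodromy on a loop of connections is $\prod z_j^{l_j}$. Here $l_j$ is the degree of $\mathcal L$ on the torus swept out by the $j$-th component.

We obtain a finite free complex over $\mathcal O$, with operators $u_j$ defined by $c_1(\mathcal L)$. Labelled cobordisms induce maps, defined up to units. Everything reduces to the theory over $\mathbb F$. By Nakayama's lemma the excision maps remain quasi-isomorphisms, so the Künneth formula and locality persist.

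Write $H_k$ for the homology over $k$. Write $V_k$ for the summand on which all eigenvalues of all $u_j$ are 2-adic units. The Fitting decomposition of the complex under $\prod u_j$ has a free summand computing both $V_k$ and $V$. Hence
$$\dim V_k\le\dim V,\qquad \chi(V_k)=\chi(V).\tag{1}$$

Put $l=\sum l_j$. Adding a half-instanton changes $\kappa$ by $1/2$ and $l$ by $\pm3$. Adding an instanton changes $\kappa$ by 1 and leaves $l$ fixed. So for loops modulo the determinant-one gauge group,
$$2\kappa\equiv l\pmod 2.\tag{2}$$
The cube of any loop in our configuration space is such a loop. So in general
$$6\kappa\equiv l\pmod 2.\tag{3}$$
The same congruences govern the difference of two connections on a cobordism with the same limits.

Negating all labels tensors $\Gamma$ with a local system $\Lambda$ of monodromy $(-1)^l=i^{12\kappa}$. We can trivialize $\Lambda$ at the generators so that each path of index $m$ has weight $i^m$. Therefore:
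$$\text{negating all labels preserves the homology and replaces each }u_j\text{ by }-u_j.\tag{4}$$

### 2.4 U(3) knot homology

*Splicing* a knot $J$ along a fiber $S^1\times\{pt\}$ means replacing a neighborhood $S^1\times D^2$ by the exterior of $J$. The meridian goes to the fiber and the longitude to $\partial D^2$. Let $T^3_J$ be the result of doing this in $T^3$. By [DX, §5.3],
$$\rho(J)=\dim H_k(T^3_J).$$
Excision gives $\rho(J\#J')=\rho(J)\rho(J')$.

**Theorem** ([DIS, §5, proof of Theorem 1.2]). *If $J$ is a nontrivial knot, then $\rho(J)\ge2$.*

## 3. A connected sum inequality

**Lemma 3.1.** *An $n$-component link $C\subset S^3$ has $|\chi(V(C))|=2^n$.*

*Proof.* By (K3), both numbers $|\chi(V(\mathsf X_\pm))|$ equal $|\chi(V(\mathsf N))-\chi(V(\mathsf I))|$. So $|\chi(V)|$ is unchanged by crossing changes. For the unlink, use (K2) and the Künneth formula. ∎

Call $C$ *minimal* if $\dim V(C)=2^n$.

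**Lemma 3.2.** *We have $\bar t\,t=u+u'$, where $u,u'$ are the operators of the two arcs of $\mathsf N$.*

*Proof.* The foam $\bar t\,t$ replaces two disks by an annulus with a membrane. By locality, it suffices to compare the two sides after capping with disks carrying $l_1,l_2\le2$ dots. The left side gives the theta foam with $(l_1,l_2,0)$ dots. The right side gives $S(l_1+1)S(l_2)+S(l_1)S(l_2+1)$, where $S(l)$ is the sphere evaluation. By (K2), each equals 1 exactly when $\{l_1,l_2\}=\{1,2\}$. ∎

**Lemma 3.3.** *$L^\sharp(S^1\times S^2,\emptyset)$ has dimension 4 over both $\mathbb F$ and $k$.*

*Proof.* The critical set is a Morse–Bott copy of SU(3). So there are four generators, of degrees $0,3,5,8$. As there is no singular set, the complex is $\mathbb Z/4$-graded.

The classes of $D^2\times S^2$ and $S^1\times B^3$ lie in degree $0$ mod 4. Their pairing is the evaluation of $S^4$, which is $\pm1$. The second class has self-pairing zero, because the moduli spaces for $S^1\times S^3$ have dimension $12\kappa+8>0$. So the two classes are independent. Hence no differential enters or leaves degree 0, and no other differential is possible. ∎

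**Proposition 3.4.** *In (K3), suppose there is a sphere, disjoint from $\mathsf N$ and the markings, that meets the ball in the disk separating the two arcs of $\mathsf N$. Then $\ker\bar t\subset\operatorname{im}t$ in $V(\mathsf I)$, and*
$$\dim V(\mathsf X_+)+\dim V(\mathsf X_-)\le2\dim V(\mathsf N).$$

*Proof.* Exactness gives
$$\dim V(\mathsf X_+)+\dim V(\mathsf X_-)=2\dim V(\mathsf N)+2(\dim\ker\bar t-\operatorname{rank}t).\tag{5}$$
So it suffices to prove the inclusion. By exactness again, the inclusion says that the composite $\psi:V(\mathsf X_-)\to V(\mathsf I)\to V(\mathsf X_+)$ is zero.

*A model case.* Take a collar of the sphere containing the ball, so that $\mathsf X_\pm$ meet the collar in one-crossing braids. Close up the collar with the mirror image of its $\mathsf X_-$ tangle. This gives webs $\hat{\mathsf N},\hat{\mathsf I},\hat{\mathsf X}_\pm$ in $S^1\times S^2$, and a map $\hat\psi$.

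The link $\hat{\mathsf N}$ is an unknot in a ball. So $\dim V(\hat{\mathsf N})=8$ by Lemma 3.3, and $\bar t\,t=0$ by Lemma 3.2.

Each $\hat{\mathsf X}_\pm$ is a closed pure 2-braid, with orbifold fundamental group $\mathbb Z/2\times\mathbb Z$. Its critical set consists of pairs $(r,h)$ with $r$ a half-turn and $hr=rh$. This is a U(2)-bundle over $\mathbb{CP}^2$. The linearized relation determines the component of $\dot h$ in the $(-1)$-eigenspace of $\operatorname{Ad}r$. So the Zariski tangent space has dimension $4+4$, and the critical set is Morse–Bott. Thus $\dim L^\sharp(\hat{\mathsf X}_\pm)\le12$.

The braid is null-homologous mod 2. By (K1) and Lemma 3.3, the summand on which both edge operators vanish has dimension 4. Hence $\dim V(\hat{\mathsf X}_\pm)\le8$.

Now (5) gives $\dim\ker\bar t\le\operatorname{rank}t$. Since $\operatorname{im}t\subset\ker\bar t$, the two spaces are equal. So $\hat\psi=0$.

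*The general case.* The foam $\psi$ is supported in $P=\text{collar}\times[0,1]$, whose boundary is $(S^1\times S^2,\hat{\mathsf X}_+)$. Put two dots on each strand. This does not change the map on $V$, since $u^2$ is the projection to $\operatorname{im}u$. Then $[P]=\hat\psi(e)$, where $e\in V(\hat{\mathsf X}_-)$ is the class of the dotted product piece. So $[P]=0$, and locality gives $\psi=0$. ∎

**Corollary 3.5.**

*(a) If $\mathbf Y'$ is obtained from a link in $\mathbf Y$ by connected sum with a link $C\subset S^3$, then $\dim V(\mathbf Y')\le\dim V(\mathbf Y)\dim V(C)$.*

*(b) A connected sum of minimal links is minimal.*

*Proof.* (a) Apply Proposition 3.4 with $\mathsf N$ the split union and both $\mathsf X_\pm$ isotopic to the connected sum.

(b) Let $\mathsf N$ be the split union, with $n$ components in all. Arrange that deleting the rung of $\mathsf I$ gives the desired connected sum $C$. Then $V(\mathsf I)\cong V(C)$ by (K1), and this space has dimension at most $2^n$ by (a).

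The space $V(\mathsf N)$ has dimension $2^n$ and lies in one parity. Since $t,\bar t$ are even and $\ker\bar t\subset\operatorname{im}t$, the space $V(\mathsf I)$ lies in the same parity. So
$$2^n-\dim V(\mathsf I)=|\chi(V(\mathsf X_+))|=2^{n-1}.\qquad∎$$

## 4. A test link

Let $\Delta\subset\Sigma$ be a disk disjoint from $\beta\cup\tau$, and let $\Sigma^\circ$ be the complement of its interior. Set
$$Z=(S^1\times\Sigma^\circ)\cup(D^2\times\partial\Delta),\qquad B_j=\{p_j\}\times\partial\Delta\quad(j=1,2),$$
where $p_1,p_2$ are interior points of $D^2$. Orient $B_1$ and $B_2$ in parallel. With $T$ and $w$ as before, this is a marked pair $\mathbf Z$.

Let $\beta'\subset\Sigma^\circ$ be an arc that closes up across $\Delta$ to a curve parallel to $\beta$. Then
$$S=(S^1\times\beta')\cup(D^2\times\partial\beta')$$
is a sphere. It meets $w$ once, and meets each $B_j$ twice with opposite signs.

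**Lemma 4.1.** *The critical set $\mathcal R$ of $\mathbf Z$ is a Morse–Bott torus, with coordinates $(\theta,\eta)\in U(1)^2$. The holonomy of $\ell$ along each $B_j$ is $\eta$.*

*Proof.* Let $a,b,c$ be the holonomies along the fiber, $\beta$ and $\tau$. Let $r_1,r_2$ be the meridional half-turns, and put $\lambda=[b,c]$. The relations are
$$[a,b]=\omega,\qquad[a,c]=1,\qquad r_1r_2=a,\qquad[\lambda,r_j]=1.$$
The first relation determines $(a,b)$ up to conjugacy, with central stabilizer. So take $a=\operatorname{diag}(1,\omega,\omega^2)$ and $b$ a cyclic permutation matrix.

Then $c$ lies in the diagonal torus $\mathbb T$, and the order three symmetry multiplies it by $\omega$. The map $c\mapsto\lambda$ is an isomorphism $\mathbb T/\langle\omega\rangle\to\mathbb T$.

The third relation gives $r_1ar_1=a^{-1}$. So
$$r_1=\begin{pmatrix}-1&0&0\\0&0&\theta\\0&\bar\theta&0\end{pmatrix},\qquad r_2=r_1a.$$
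The last relation says that $\lambda=\operatorname{diag}(\eta^{-2},\eta,\eta)$. The fixed lines of $r_1$ and $r_2$ lie in the plane where $\lambda=\eta$.

The linearized equations are solved in the same order. The pair $(a,b)$ is infinitesimally rigid, and $\dot c$ is diagonal. With $a$ fixed, $r_1$ and $r_2$ represent the finite dihedral group of order 6, so their deformations come from conjugation by $\mathbb T$. The last relation is the transverse condition $\lambda_2=\lambda_3$. So the Zariski tangent space has dimension 2. ∎

**Proposition 4.2.** *There is $z\in\{1,i\}$ such that $\dim H_k(\mathbf Z)=4$ for the labels $(z,-z)$.*

*Proof.* Let $o$ be the orientation local system on $\mathcal R$. The zero-action part of the Floer differential is the Morse differential with coefficients in $o\otimes\Gamma$.

*Step 1: $o$ is trivial along the $\theta$-circle.* Attaching the 2-handle $D^2\times\Delta$ gives a cobordism $X$ from $T^3$ to $Z$, with singular disks $\{p_j\}\times\Delta$. Its flat connections form the circle $\{\eta=1\}\subset\mathcal R$. We check that they are regular, using coefficients in $\mathrm{ad}$.

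Since $H^*(T^3)=0$, we have $H^*(X)=H^*(D,\partial D)$, where $D$ is the orbifold disk $(D^2,p_1,p_2)$. Its twisted Euler characteristic is $8-4-4=0$, and the common centralizer of $r_1,r_2$ has dimension 1. Thus $H^1(X)$, $H^2(X)$ and, by duality, $H^2(X,\partial X)$ all have dimension 1. In the exact sequence
$$H^1(X)\to H^1(Z)\to H^2(X,\partial X)\to H^2(X),$$
the second term has dimension 2. So the last map is zero, and the circle is a regular moduli space.

The determinant line on this moduli space is the pull-back of $o$. It is also the tangent bundle of the circle, so it is trivial.

*Step 2: choice of $z$.* Let $\epsilon=\pm1$ be the monodromy of $o$ along the $\eta$-circle, and choose $z$ with $-z^2=\epsilon$. For the labels $(z,-z)$ and for $(-z,z)$, the monodromy of $\Gamma$ is $1$ along $\theta$ and $(-z^2)^3=\epsilon$ along $\eta$. So $o\otimes\Gamma$ is trivial on $\mathcal R$ in both cases.

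Choose a perfect Morse function on $\mathcal R$. Write $d=\sum_{m\ge0}d_m$, where $d_m$ counts trajectories of action $m/6$ and raises the Morse index by $2m-1$. Then $d_0=0$, and $d_m=0$ for $m\ge2$. So $d=d_1$ is an endomorphism of degree 1 of $H_*(\mathcal R;\mathcal O)$.

This endomorphism does not depend on the metric or the small perturbation. Indeed, a continuation map is the identity of $H_*(\mathcal R)$ plus a term of degree 2. Nor does it depend on the trivialization of $o\otimes\Gamma$, since $\mathcal R$ is connected.

*Step 3: two symmetries.* The two label systems differ by $\Lambda$. By (3), $\Lambda$ is trivial on $\mathcal R$ and gives weight $-1$ to each trajectory of action $1/6$. Hence
$$d_1(-z,z)=-d_1(z,-z).$$

On the other hand, a half twist of $D^2$ exchanging $p_1$ and $p_2$ gives a diffeomorphism of $Z$. It preserves the markings and all orientations, and it exchanges $B_1$ and $B_2$. It acts on $\mathcal R$ by $(r_1,r_2)\mapsto(r_2,r_2r_1r_2)$, which is the translation $\theta\mapsto\omega^2\theta$. A translation acts trivially on homology, so
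$$d_1(-z,z)=d_1(z,-z).$$
Therefore $d_1=0$. ∎

From now on $z$ is fixed, all labels are $\pm z$, and $B_1,B_2$ have labels $z,-z$.

**Lemma 4.3.** *There is a unit $u_0\in\mathcal O$ with the following property. On $V_k$ of any labelled link, a component labelled $\pm z$ has $\pm u_0$ as the only eigenvalue of its operator. Moreover, $V_k(\mathbf Z)=H_k(\mathbf Z)$.*

*Proof.* The unknot labelled $z$ has three generators, all of one parity. By (K2) and Nakayama's lemma, its homology is $\mathcal O[u]/(p)$, generated by the disk, where $p$ is a monic cubic reducing to $u(u+1)^2$. By locality, $p(u)=0$ on every component labelled $z$.

The class of the annulus lies in $\mathcal O[u,u']/(p(u),p(u'))$ and is killed by $u-u'$. It therefore equals
$$g(u)\,\frac{p(u)-p(u')}{u-u'}$$
for a unique $g\in\mathcal O[u]/(p)$. By (K2), $g$ reduces to 1, so it is a unit. By locality, attaching an oriented tube with both feet on $[0,1]\times B_1$ gives the operator $g(u_1)p'(u_1)$.

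Take the tube along an arc in $S$ joining the two points of $S\cap B_1$. This cobordism is a band move followed by its reverse. The intermediate link meets $S$ only in the two points of $B_2$. A flat connection for that link would give half-turns with $rr'=\omega^{\pm1}$, which is impossible since $rr'$ has the eigenvalue 1. So the tube acts as zero.

Thus $p(u_1)=p'(u_1)=0$ on the nonzero space $H_k(\mathbf Z)$, and $p$ has a multiple root. In view of its reduction, $p=(u-u_0)^2(u-\alpha)$ with $u_0$ a unit and $\alpha$ a non-unit. The only eigenvalue of $u_1$ on $H_k(\mathbf Z)$ is $u_0$.

By (4), the polynomial for the label $-z$ is $-p(-u)$. The same tube argument applies to $B_2$. ∎

## 5. Crossing changes

**Proposition 5.1.** *A crossing change between a component labelled $z$ and a component labelled $-z$ preserves $\dim V_k$.*

*Proof.* Let $\mathbf Y$ and $\mathbf Y'$ differ by such a change, and let $u,u'$ be the operators of the two components. Changing the crossing and changing it back gives immersed cobordisms $\mathbf Y\to\mathbf Y'\to\mathbf Y$, each with one double point. The links of the double points are labelled Hopf links $Q_+$ and $Q_-$.

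Remove balls around the double points and insert classes $x_\pm\in L^\sharp(Q_\pm;k)$, using the Künneth formula. This gives maps
$$H_k(\mathbf Y)\xrightarrow{F}H_k(\mathbf Y')\xrightarrow{F'}H_k(\mathbf Y)$$
commuting with the edge operators.

The composite differs from the product cobordism by a finger move in a 4-ball. Let $G=(\mathbb Z/2)^2$ act on $S^4\subset\mathbb C^2\oplus\mathbb R$ by changing the signs of the complex coordinates. As an orbifold, the 4-ball is $S^4/G$ minus a neighborhood of an arc joining the two singular spheres. Delete also a neighborhood of an arc joining the two double points. The result is a cobordism $W$ from $Q_+\sqcup Q_-$ to the two-component unlink.

Let $\Phi$ be the map of $W$, and let $\mathbf 1$ be the class of two disks. By locality,
$$\Phi(x_+\otimes x_-)=f(u,u')\mathbf 1\quad\Longrightarrow\quad F'F=f(u,u')\ \text{ up to a unit}.\tag{6}$$

**Claim.** *The image of $\Phi$ contains $(u-u')\mathbf 1$.*

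Assume the claim. The polynomial $u-u'$ takes the value $2u_0\ne0$ at $(u_0,-u_0)$. Since pure tensors span, we can choose $x_\pm$ with $f(u_0,-u_0)\ne0$. By (6) and Lemma 4.3, $F$ is then injective on $V_k$. Exchanging $\mathbf Y$ and $\mathbf Y'$ gives the proposition.

*Proof of the claim.* Let $Fl\subset\mathbb{CP}^2\times\mathbb{CP}^2$ be the set of pairs of orthogonal lines. A Hopf link has orbifold group $G$, so its critical set is the Morse–Bott manifold $\mathbb{CP}^2\sqcup Fl$. With perfect Morse functions, the complex of $Q_+\sqcup Q_-$ has 81 generators. By (K2) they all have the same parity. So the fundamental class $x$ of $Fl\times Fl$ is a cycle.

Let $W^\sharp$ be the sum of $W$ with $[0,1]\times T^3$ along the base arc. The orbifold group of $W$ is $G$. So the flat connections on $W^\sharp$ with incoming limit in $Fl\times Fl$ form one copy of $Fl$. The outgoing limit map is its inclusion in $\mathbb{CP}^2\times\mathbb{CP}^2$.

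These connections are regular. Indeed, they extend over $([0,1]\times T^3)\#(S^4/G)$, which contains $W^\sharp$ and has $H^2(\mathrm{ad})=0$. So the twisted intersection form of $W^\sharp$ vanishes.

Solutions of action $m/6$ contribute to $\Phi(x)$ in dimension $6+2m$. Hence
$$\Phi(x)=\text{unit}\cdot[Fl]+c\,\mathbf 1,$$
where $\mathbf 1$ is, up to a unit, the fundamental class of $\mathbb{CP}^2\times\mathbb{CP}^2$. Also $Fl$ is the transverse zero set of the orthogonal projection $\ell'\to\ell$. Hence
$$(u-u')\mathbf 1=\text{unit}\cdot[Fl]+c'\,\mathbf 1.$$
Here $c$ and $c'$ count solutions of action $1/6$, on $W^\sharp$ and on the product cobordism respectively. We show that there are none when the neck $S^2\times[0,R]$ leading to $T^3$ is long and the perturbation is small.

Suppose otherwise. For arbitrarily large $R$, let the perturbation tend to zero. No bubble can form, so we obtain a broken instanton of total action $1/6$. Its limits lie in the same critical manifolds as those of a flat connection. By (3), its total degree $l$ is odd.

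For each piece of the broken instanton, some strip $\mathbb R\times S^2\times[j,j+1]$ carries a fraction $O(1/R)$ of its energy. Since $S^2$ is simply connected, Uhlenbeck gauges can be patched along this strip. In the resulting gauge, the $L^2_1$ norm of the connection on a slightly smaller strip is bounded by a constant times the $L^2$ norm of the curvature on the strip (cf. [DK, §4.4]). Cut off to the trivial connection there, discard the $T^3$ side, and fill in with $\mathbb R\times B^3$.

We get a broken SU(3) connection on $W$, or on the product, with no $T^3$ summand. It has the same odd $l$, and its normalized Yang–Mills energy is at most $1/6+O(1/R)$. But (2) now gives $|\kappa|\ge1/2$, and the energy is at least $|\kappa|$. This is a contradiction. So $c=c'=0$, and the claim follows. ∎

## 6. Proof of Theorem A

Given oriented links $C,C'\subset S^3$ with distinguished components, let $\mathbf Z(C,C')$ be obtained from $\mathbf Z$ by summing $C$ into $B_1$ and $C'$ into $B_2$.

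**Lemma 6.1.** *For every knot $J$, $\dim V_k(\mathbf Z(J,J))=4\rho(J)$.*

*Proof.* Let $\mathbf Z_J$ be obtained by splicing $J$ along a fiber of $S^1\times\Sigma^\circ$. Excision gives $H_k(\mathbf Z_J)\cong H_k(T^3_J)\otimes H_k(\mathbf Z)$, compatibly with $u_1$ and $u_2$. By Proposition 4.2 and Lemma 4.3, $\dim V_k(\mathbf Z_J)=4\rho(J)$.

The fiber is isotopic to $\partial D^2\times\{pt\}$, which encircles $B_1$ and $B_2$. So splicing leaves the manifold $Z$ unchanged and ties the pair of parallel strands into the knot $J$. Crossing changes between $B_1$ and $B_2$ separate this into two local knots, giving $\mathbf Z(J,J)$. Apply Proposition 5.1. ∎

**Proposition 6.2.** *If $J$ is a component of an $n$-component link $C\subset S^3$, then*
$$\dim V(C)\ge2^{n-1}\sqrt{\rho(J)}.$$
*If $C$ is minimal, then $J$ is unknotted.*

*Proof.* Form $\mathbf Z(C,C)$ by summing along $J$. Lemma 4.1 gives $\dim V(\mathbf Z)\le4$. So by Corollary 3.5(a),
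$$\dim V(\mathbf Z(C,C))\le4(\dim V(C))^2.$$

Put $C_0=C\setminus J$. Label the copy of $C_0$ next to $B_1$ by $-z$, and the copy next to $B_2$ by $z$. Crossing changes between opposite labels turn the link into the split union of $\mathbf Z(J,J)$ and two copies of $C_0$. By (1) and Lemma 3.1, each copy has $\dim V_k\ge2^{n-1}$. So Proposition 5.1 and Lemma 6.1 give
$$\dim V_k(\mathbf Z(C,C))\ge4\rho(J)\,4^{n-1}.$$
Comparing the two bounds by (1) proves the inequality.

Now suppose $C$ is minimal. Sum $m$ copies of $C$ along $J$. The result is minimal by Corollary 3.5(b), and it has $\#^mJ$ as a component. Applying the inequality to it gives $\rho(J)^{m/2}\le2$ for every $m$. So $\rho(J)\le1$, and $J$ is unknotted by [DIS]. ∎

*Proof of Theorem A.* We have $H_1(S^3,C_s;\mathbb F)\cong\tilde H_0(C_s;\mathbb F)$, so the class of $s$ vanishes exactly when $s$ is even. In that case $V(K;s)\cong V(C_s)$ by (K1). Part 1 now follows from Lemma 3.1 and Proposition 6.2.

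If $\dim L^\sharp(K)=\operatorname{Tait}(K)$, then $C_s$ is minimal for every even $s$. Proposition 6.2 gives part 2.

For part 3, suppose first that $s$ is not even. Some component of $C_s$ has an odd number of vertices; enclose it in a splitting sphere. By (K1), we may replace $s$ by a homologous 1-set that crosses this sphere exactly once. A meridian is then null-homotopic, so there are no flat connections and $V(K;s)=0$.

If $s$ is even, the Künneth formula gives $V(K;s)\cong\bigotimes_{J\subset C_s}V(J)$. By (K1), $\dim V(J)=\dim L^\sharp(J)-1$, which proves the formula. If all Kempe cycles are unknotted, each factor equals 2 and the sum is $\operatorname{Tait}(K)$. The converse is part 2. ∎

Corollary B is part 3 for a knot.

## 7. Proof of Theorem C

**Lemma 7.1.** *$\rho(J)$ is a perfect square. In particular, $\rho(J)\ge4$ for nontrivial $J$.*

*Proof.* A flat connection on the four-pointed sphere $S\subset Z$ is given by half-turns with $r_1r_2r_3r_4=\omega$, for a suitable orientation of $S$. Put $g=r_1r_2=\omega r_4r_3$. Both $\operatorname{tr}g$ and $\omega^{-1}\operatorname{tr}g$ are real, so $\operatorname{tr}g=0$. We may therefore take $g=\operatorname{diag}(1,\omega,\omega^2)$.

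As in Lemma 4.1, $r_1$ exchanges two coordinate lines with an arbitrary phase. Likewise $r_3$ exchanges a different pair. The group $\mathbb T/\langle\omega\rangle$ acts simply transitively on the two phases. So the flat connection is unique and irreducible. The twisted Euler characteristic is $16-4\cdot4=0$, so it is also nondegenerate.

Floer's excision argument therefore applies along $S$, when the orientations and labels of the strands match (compare [KM3]). Indeed, each composite of the two excision cobordisms differs from a product by exchanging $[0,1]\times S^1\times S$ with two copies of $D^2\times S$. Since $S$ is homologous to $T$, it defines the same order three symmetry. Modulo this symmetry, $S^1\times S$ has a single nondegenerate critical point, and both pieces contribute an odd number of flat solutions. So the excision maps are inverse over $\mathbb F$, and hence are quasi-isomorphisms over $\mathcal O$.

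The surfaces $S$ and $T$ cut $Z$ into two pieces, each containing one arc of each $B_j$. Position the local knots of $\mathbf Z(J,U)$ and $\mathbf Z(U,J)$ on opposite sides of $S$. Gluing these two pairs cyclically along $S$ gives the same result as gluing $\mathbf Z(J,J)$ and $\mathbf Z$ cyclically along $T$. Thus
$$\dim V_k(\mathbf Z(J,U))\cdot\dim V_k(\mathbf Z(U,J))=16\rho(J).$$
The two factors are equal, by the half twist of Proposition 4.2 together with (4). ∎

**Lemma 7.2.** *If both components of an oriented two-component link $C\subset S^3$ have the knot type $J$, then $\dim V(C)\ge\rho(J)$.*

*Proof.* In $\mathbf Z(C,U)$, label the free component of $C$ by $-z$. Attach a 1-handle with one foot next to that component and the other next to $B_2$. Call the resulting pair $\mathsf N=\mathbf Z(C,U)\#(S^1\times S^2)$. By Corollary 3.5(a) and Lemma 3.3, $\dim V(\mathsf N)\le16\dim V(C)$.

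Join the free component to $B_2$ by an oriented band through the handle. Two such bands differing by a full twist give links $\mathsf X_\pm$ to which Proposition 3.4 applies.

Crossing changes between the two components of $C$ turn each $\mathsf X_\pm$ into $\mathbf Z(J,J)\#(S^1\times S^2)$. By (1), Proposition 5.1, and Lemmas 3.3 and 6.1, we get $\dim V(\mathsf X_\pm)\ge16\rho(J)$. Proposition 3.4 completes the proof. ∎

*Proof of Theorem C.* Let $J_n$ be the connected sum of $n$ trefoils of the same handedness, with meridian $\mu$ and longitude $\lambda$. Let $C_n$ consist of two parallel copies of $J_n$ with linking number 1. By Lemmas 7.1 and 7.2 and the multiplicativity of $\rho$,
$$\dim V(C_n)\ge4^n.$$

The critical set for $I^\sharp(C_n)$ is the space of SU(2) representations of the link group with traceless meridians [KM2]. This group is obtained from the group of $J_n$ by adding meridians $a,b$ with $ab=\mu$ and $[\mu\lambda,a]=1$.

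If $a=\pm b$, then $\mu$ is central and the representation is abelian. These representations form two 2-spheres. They are Morse–Bott because $\det C_n=2\ne0$.

Otherwise $\mu\lambda=\pm1$. After a unique conjugation in SO(3), we have $\mu=e^{\mathbf i\alpha}$ with $0<\alpha<\pi$, and $a=\mathbf j$. Recall the representations of a trefoil group with this meridian. There is one abelian representation, with longitude 1. For $\pi/6<\alpha<5\pi/6$ there is also a circle of irreducible ones, with longitude $-\mu^6$ for the appropriate handedness. Away from $\alpha=\pi/6$ and $5\pi/6$, these families are cut out cleanly and submerse onto the $\alpha$-line.

If exactly $j$ of the $n$ summands are irreducible, the condition $\mu\lambda=\pm1$ reads $\sin((6j+1)\alpha)=0$. This equation has $6j$ roots in $(0,\pi)$. They are all simple, and none equals $\pi/6$ or $5\pi/6$. So for each choice of the $j$ summands, each root contributes at most one Morse–Bott component, a copy of $SO(3)\times(S^1)^j$. Adding mod 2 Betti numbers gives
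$$\dim I^\sharp(C_n;\mathbb F)\le4+\sum_{j}\binom nj\,6j\cdot4\cdot2^j=4+16n\,3^n.$$

Finally, let $K_n$ be the $(2,1)$-cable of $J_n$. The two resolutions of a crossing in the twist region of $C_n$ are $K_n$ and the unknot. By (K3) and (K1), $\dim V(K_n)\ge\dim V(C_n)-2$. By the unoriented skein triangle of [KM2], $\dim I^\sharp(K_n;\mathbb F)\le\dim I^\sharp(C_n;\mathbb F)+2$. ∎
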